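\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{informal}{Informal Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\xhdr}[1]{\medskip\noindent{\bf #1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\RC}{\mathcal{R}}
\newcommand{\GFT}{\mathrm{GFT}}
\newcommand{\OPT}{\mathrm{OPT}_{\mathrm{SB}}}
\newcommand{\SOM}{\mathsf{SOM}}
\newcommand{\BOM}{\mathsf{BOM}}
\newcommand{\loss}{\mathrm{Loss}}
\newcommand{\ind}[1]{\mathbf{1}\{#1\}}

\title{A Short Proof of the Efficiency of Fair and Truthful Trade}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
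\maketitle

\begin{abstract}
A mechanism for bilateral trade is KS-fair if the two traders receive equal
fractions of their ideal expected utilities. Babaioff, Feng and Manaker Morag
proved that a truthful KS-fair mechanism can always secure half of the
second-best gains-from-trade, and that half is tight. For a zero-value seller,
they showed that a KS-fair posted price secures $85.1\%$ when the buyer is
regular and $91.3\%$ when the buyer is MHR. These two guarantees rest on the
numerical evaluation of seven-variable min--max--min programs. We replace the
programs by one identity and one tangent line. Both cases reduce in a few lines
to $y^2(1-y)\le 4/27$, and give the constants $23/27>85.1\%$ and $25/27>92.5\%$.
We also give short proofs of the tight bound of one half and of the upper bounds
of $87.7\%$ and $94.4\%$.
\end{abstract}

\section{Introduction}

In \emph{bilateral trade} \citep{MS83}, a seller and a buyer with independent
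private values may exchange a single item. A mechanism determines both the size
of the gains-from-trade (GFT) and their division, and truthfulness ties these
together. Suppose that the item is worthless to the seller and that the buyer's
value is uniform on $[0,1]$. The price $0$ realizes all the gains, and gives the
buyer her ideal utility of $1/2$. The price $1/2$ gives the seller her ideal
utility of $1/4$, and wastes a quarter of the gains.

\citet{BFM25} proposed to resolve this conflict as \citet{KS75} do in bargaining.
They call a mechanism \emph{KS-fair} if it gives both traders the same fraction of
their ideal utilities. In the example above, which is theirs, the price $1/5$
gives each trader $64\%$ of her ideal utility and loses only $4\%$ of the gains.
They proved that KS-fairness costs at most half of the gains in general, and much
less for a zero-value seller facing a buyer whose distribution is regular or has a
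monotone hazard rate (MHR). The latter guarantees are the technical core of their
paper. The proofs end in a computer search over a grid, and the authors raise the
following question.
\begin{quote}
\emph{Can the efficiency of the KS-fair price be established by a purely analytic
argument?}
\end{quote}

\subsection{Our Contributions}

We give such an argument, and with it a self-contained proof of the main result of
\citet{BFM25}: their Informal Theorems 1--3, positive and negative parts alike.
All ratios are relative to the second-best benchmark $\OPT$, the largest GFT of a
truthful mechanism.

\xhdr{General instances.}
Here the original positive argument is already short, and we only remove an
intermediate reduction. For the negative part we use a simpler instance, on which
one linear inequality suffices.

\begin{informal}[Theorem~\ref{thm:half} and Proposition~\ref{prop:half}]
Every instance has a truthful KS-fair mechanism with GFT at least $\OPT/2$. No
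constant above $1/2$ can be guaranteed, even for a zero-value seller.
\end{informal}

\xhdr{Regular and MHR buyers.}
This is where the main simplification lies. Each of the two guarantees below takes
one paragraph to prove.

\begin{informal}[Theorems~\ref{thm:reg} and~\ref{thm:mhr}]
For a zero-value seller, a KS-fair posted price obtains at least
$\frac{23}{27}\OPT$ if the buyer is regular, and at least $\frac{25}{27}\OPT$ if
the buyer is MHR. There is a regular instance on which all truthful KS-fair
mechanisms stay below $87.7\%$, and an MHR instance on which they stay below
$94.4\%$.
\end{informal}

The constants $85.1\%$ and $91.3\%$ of \citet{BFM25} are numerical lower bounds on
the values of two programs, and their formal theorems are phrased in terms of those
values. Nothing is lost by discarding the programs. Appendix~\ref{app:exact}
identifies the \emph{best possible} constant for each class, as the infimum over an
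explicit one-parameter family of distributions. That appendix is not needed for the
two theorems above.

\subsection{Our Techniques}

The original proof traps the revenue curve (or the cumulative hazard rate) between
two piecewise linear curves and splits the buyer's mean into three parts. It then
corrects a trial price to a fair one, and optimizes the trial price against an
adversary. The obstacle it addresses is that the fair price and the benchmark both
depend on the whole distribution.

We work at the fair price $p$ itself, where fairness removes this dependence. If
both traders get a fraction $\alpha$ of their ideal utilities, then the buyer's
condition reads $\E[\min\{v,p\}]=(1-\alpha)\,\E[v]$. Using it to eliminate the
benchmark $\E[v]$, we find that the fraction of the gains that is lost equals
\[
(1-\alpha)\left(1-\frac{p\Pr[v\ge p]}{\E[\min\{v,p\}]}\right).
\]
The upper tail of the distribution no longer needs to be estimated. Regularity and
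MHR are convexity conditions, and a single tangent line at $p$ bounds both factors.
If $t$ is the elasticity of demand at $p$, the two bounds are $1-t$ and
$1-\sqrt{1-t}$ for a regular buyer, and $(1-t)^2$ and $t/2$ for an MHR buyer.

\subsection{Related Work}

\xhdr{Fairness in trade.}
The model, the mechanisms and the intermediate value arguments for the existence of
fair mechanisms are due to \citet{BFM25}. So are Examples~\ref{ex:reg}
and~\ref{ex:mhr}, up to scaling, and Example~\ref{ex:half} is a variant of their
irregular instance. We do not revisit their results on Nash welfare or on other
notions of fairness. The bound on $\OPT$ by the sum of the ideal utilities comes
from \citet{BCWZ17}. \citet{BCCF26} extend the study to many buyers. They also show
that with one regular buyer the Pareto-optimal mechanisms are posted prices, and
our Lemma~\ref{lem:upper} is a close relative of that fact. We know of no earlier
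proof of the regular and MHR guarantees other than the original one.

\xhdr{Surplus bounds from the curvature of demand.}
It is well known that regularity amounts to convexity of the reciprocal of demand;
see \citet{Ewe13}. \citet{AR03} compare demand with a tangent curve in order to
bound deadweight loss and consumer surplus at monopoly and Cournot prices.
\citet{KV22} bound welfare changes by extremal demand curves. We use comparisons of
the same kind. What we add is the product formula for the loss at the fair price,
which makes one such comparison sufficient.

\section{Preliminaries}

\subsection{The Model}

We use the model of \citet{BFM25}. The buyer's value $v\sim F$ and the seller's
value $c\sim G$ are independent, nonnegative and bounded. The only possible atom of
$F$ is at the top $\bar v$ of its support, and the only possible atom of $G$ is at
the bottom of its support. We assume $\Pr[v>c]>0$, as otherwise there are no gains
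to divide.

A mechanism $\M$ maps reports to a trade probability $x(v,c)$, a payment
$\tau(v,c)\ge0$ from the buyer, and a payment $\tilde\tau(v,c)\ge0$ to the seller.
We write $x(v)$ and $\tau(v)$ for the averages over $c$. The mechanism is
\emph{truthful} if it is Bayesian incentive compatible, interim individually
rational, and budget balanced in the sense that $\E[\tau]\ge\E[\tilde\tau]$. The
buyer's utility, the seller's utility and the gains are
\[
U(\M)=\E[vx-\tau],\qquad \Pi(\M)=\E[\tilde\tau-cx],\qquad \GFT(\M)=\E[(v-c)x].
\]
Their suprema over truthful mechanisms are the \emph{ideal utilities} $U^*,\Pi^*$
and the \emph{second-best benchmark} $\OPT$. All three are positive.

Under a \emph{posted price} $z$, trade takes place at price $z$ when
$c\le z\le v$. In the \emph{seller offer mechanism} $\SOM$, the seller makes the
take-it-or-leave-it offer that is best for her given $c$. The \emph{buyer offer
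mechanism} $\BOM$ is its mirror image. These mechanisms are truthful and ex post
individually rational, and they pass the buyer's whole payment to the seller.

\subsection{Standard Tools}

The next two lemmas are classical \citep{Mye81,RZ83}. They are proved in
Appendix~\ref{app:standard} for completeness.

\begin{lemma}\label{lem:lottery}
For every truthful mechanism there is a random price $P\ge0$ such that
$x(v)=\Pr[P\le v]$ and $\tau(v)=\E[P\,\ind{P\le v}]$ for $F$-almost every $v$.
\end{lemma}

\begin{lemma}\label{lem:offer}
$\Pi(\SOM)=\Pi^*$ and $U(\BOM)=U^*$.
\end{lemma}

\xhdr{Regularity and MHR.}
Let $S(z)=\Pr[v\ge z]$ be the demand at price $z\ge0$, let $R(z)=zS(z)$ be the
revenue, and let $r$ be the smallest maximizer of $R$, the \emph{monopoly reserve}.
For $q\in(0,1]$ put $\nu(q)=\max\{z:S(z)\ge q\}$. The \emph{revenue curve} is
$\RC(q)=q\,\nu(q)$, with $\RC(0)=0$. The distribution $F$ is \emph{regular} if
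$\RC$ is concave, and \emph{MHR} if $-\ln S$ is convex on $\{S>0\}$. These are the
derivative-free forms of a nondecreasing virtual value \citep{BR89} and a
nondecreasing hazard rate. Every MHR distribution is regular.

\begin{lemma}\label{lem:convex}
If $F$ is regular, then $1/S$ is convex on $\{S>0\}$ and $R$ is nondecreasing on
$[0,r]$.
\end{lemma}
\begin{proof}
The epigraph of $1/S$ is $\{(z,y):y\ge1,\ 0\le z\le y\,\RC(1/y)\}$. It is convex
because $y\,\RC(1/y)$, the perspective of a concave function, is concave. Hence
$\{R\ge a\}=\{z:a/S(z)\le z\}$ is an interval for every $a>0$, which gives the
second claim.
\end{proof}

\section{KS-Fairness and General Bilateral Trade Instances}

\begin{definition}
A truthful mechanism $\M$ is \emph{KS-fair} if $\Pi(\M)/\Pi^*=U(\M)/U^*$.
\end{definition}

The \emph{$\lambda$-biased random offer mechanism} $\M_\lambda$ runs $\SOM$ with
probability $\lambda$ and $\BOM$ otherwise.

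\begin{theorem}\label{thm:half}
In every instance, some $\M_\lambda$ is KS-fair and has
$\GFT(\M_\lambda)\ge\frac12\OPT$.
\end{theorem}
\begin{proof}
The fractions $\Pi(\M_\lambda)/\Pi^*$ and $U(\M_\lambda)/U^*$ are continuous in
$\lambda$. By Lemma~\ref{lem:offer} they lie in $[\lambda,1]$ and $[1-\lambda,1]$,
respectively. So they agree for some $\lambda\in[0,1]$, and their common value is
at least $1/2$. For this $\lambda$ we have
$\GFT(\M_\lambda)\ge\frac12(\Pi^*+U^*)$.

Now take any truthful mechanism and give its expected budget surplus to the seller
as a lump sum. The result is truthful, has the same GFT, and divides that GFT
between the traders. Thus $\OPT\le\Pi^*+U^*$.
\end{proof}

\section{KS-Fairness and Zero-Value Seller Instances}

In this section $c=0$. Put $W=\E[v]$, and split it at a price $z$ as
$W=A(z)+B(z)$, where
\[
A(z)=\E[\min\{v,z\}]=\int_0^zS(w)\,dw,\qquad
B(z)=\E[(v-z)^+]=\int_z^\infty S(w)\,dw.
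\]
Posting $z$ gives $R(z)$ to the seller and $B(z)$ to the buyer. By
Lemma~\ref{lem:lottery}, every truthful $\M$ has a random price $P$ with
\begin{equation}\label{eq:lottery}
\Pi(\M)\le\E[R(P)],\qquad U(\M)=\E[B(P)],\qquad \GFT(\M)=\E[R(P)]+U(\M).
\end{equation}
In particular $\Pi^*=R(r)$. The price $0$ shows that $U^*=\OPT=W$.

\subsection{One Half Is Tight}

\begin{example}\label{ex:half}
Fix $k>1$ and let $K=e^{k^2-k}$. The demand is $S(z)=\min\{1,1/z\}$ on $[0,K]$,
$S(z)=1/K$ on $[K,kK]$, and zero beyond. Thus $\Pi^*=k$ and $W=1+\ln K+(k-1)=k^2$.
\end{example}

\begin{proposition}\label{prop:half}
In Example~\ref{ex:half}, every truthful KS-fair mechanism has GFT at most
$\left(\frac12+\frac3{2k}\right)\OPT$.
\end{proposition}
\begin{proof}
If $z\le K$ then $R(z)\le1$, and if $z>K$ then $B(z)\le k$. So every price satisfies
\[
\frac{R(z)}{\Pi^*}+\frac{B(z)}{W}\le1+\frac1k.
\]
Averaging over $P$ in \eqref{eq:lottery}, we see that a KS-fair $\M$ has
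$U(\M)/W\le\frac12+\frac1{2k}$. Finally, $\GFT(\M)\le\Pi^*+U(\M)$ and $\Pi^*=W/k$.
\end{proof}

\subsection{Two Lemmas on Fair Prices}

The first lemma drives the positive results, and the second the negative ones.

\begin{lemma}\label{lem:loss}
There is a KS-fair price $p\in(0,r)$. For any such price, $\alpha=R(p)/R(r)$ is less
than $1$, and
\begin{equation}\label{eq:loss}
\loss:=1-\frac{R(p)+B(p)}{W}=(1-\alpha)\left(1-\frac{R(p)}{A(p)}\right),
\quad\text{where}\quad
\frac{A(p)}{R(p)}=\int_0^1\frac{S(sp)}{S(p)}\,ds\ge1.
\end{equation}
\end{lemma}
\begin{proof}
The function $R(z)/R(r)-B(z)/W$ is continuous on $[0,r]$, negative at $0$ and
positive at $r$. So it has a zero $p\in(0,r)$, and $\alpha<1$ by the minimality of
$r$. Fairness says that $B(p)=\alpha W$, that is, $W=A(p)/(1-\alpha)$. Substitute
this into $\loss=(A(p)-R(p))/W$. The formula for $A(p)/R(p)$ is the change of
variables $w=sp$.
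\end{proof}

\begin{lemma}\label{lem:upper}
Let $F$ be regular, and let $z\in[0,r]$ satisfy $R(z)/\Pi^*\le B(z)/W$. Then every
truthful KS-fair mechanism $\M$ has $\GFT(\M)\le R(z)+B(z)$.
\end{lemma}
\begin{proof}
Let $q=\E[x(v)]=\E[S(P)]$ be the probability of trade. If $q\le S(z)$, take
expectations in $v\,x(v)\le z\,x(v)+(v-z)^+$. If $q>S(z)$, then $\nu(q)<z$, so
Jensen's inequality and Lemma~\ref{lem:convex} give
\[
\E[R(P)]\le\E[\RC(S(P))]\le\RC(q)\le R(\nu(q))\le R(z).
\]
Fairness then gives $U(\M)\le W R(z)/\Pi^*\le B(z)$. Add the two bounds and use
\eqref{eq:lottery}.
\end{proof}

\subsection{A Buyer with a Regular Distribution}

\begin{example}\label{ex:reg}
The demand is $S(z)=1/(1+z)$ on $[0,24]$ and zero beyond. The revenue curve
$\min\{24q,1-q\}$ is concave, and $r=24$, $\Pi^*=0.96$, $W=\ln25$.
\end{example}

\begin{theorem}\label{thm:reg}
For a zero-value seller and a regular buyer, some price $p<r$ is KS-fair and has
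GFT at least $\frac{23}{27}\OPT$. In Example~\ref{ex:reg}, every truthful KS-fair
mechanism has GFT less than $0.877\,\OPT$.
\end{theorem}

\begin{proof}[Proof of the positive part]
Take $p$ and $\alpha$ from Lemma~\ref{lem:loss}. Since $1/S$ is convex and
nondecreasing, it has a supporting line at $p$ of nonnegative slope. That is, for
some $t\ge0$,
\[
\frac{S(p)}{S(sp)}\ge1+t(s-1)\qquad\text{for }0\le s\le r/p.
\]
At $s=r/p>1$ the left side equals $\alpha s<1+\alpha(s-1)$. Hence $t<\alpha<1$. By
Cauchy--Schwarz,
\[
\frac{A(p)}{R(p)}\le\int_0^1\frac{ds}{1-t+ts}
\le\left(\int_0^1\frac{ds}{(1-t+ts)^2}\right)^{1/2}=\frac1{\sqrt{1-t}}.
\]
With $y=\sqrt{1-t}$, identity \eqref{eq:loss} and the AM--GM inequality give
\[
\loss\le y^2(1-y)=4\cdot\frac y2\cdot\frac y2\cdot(1-y)\le\frac4{27}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of the negative part]
Take $z=81/44$, so that $R(z)=0.648$ and $B(z)=\ln8.8$. From
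$2.1747<\ln8.8<2.1748$ and $3.2188<\ln25<3.2189$ we get
\[
\frac{R(z)}{\Pi^*}=0.675<\frac{B(z)}W,\qquad
\frac{R(z)+B(z)}W<\frac{2.8228}{3.2188}<0.877.
\]
Apply Lemma~\ref{lem:upper}.
\end{proof}

\subsection{A Buyer with an MHR Distribution}

\begin{example}\label{ex:mhr}
The demand is $S(z)=e^{-z}$ on $[0,1]$ and zero beyond. This distribution is MHR,
and $r=1$, $\Pi^*=1/e$, $W=1-1/e$.
\end{example}

\begin{theorem}\label{thm:mhr}
For a zero-value seller and an MHR buyer, some price $p<r$ is KS-fair and has GFT
at least $\frac{25}{27}\OPT$. In Example~\ref{ex:mhr}, every truthful KS-fair
mechanism has GFT less than $0.944\,\OPT$.
\end{theorem}

\begin{proof}[Proof of the positive part]
Take $p$ and $\alpha$ from Lemma~\ref{lem:loss}. A supporting line of $-\ln S$ at
$p$ gives some $t\ge0$ with
\[
\frac{S(p)}{S(sp)}\ge e^{t(s-1)}\qquad\text{for }0\le s\le r/p.
\]
At $s=r/p>1$ this reads $\alpha s\ge e^{t(s-1)}$. Since $e^u\ge1+u$, we get $t<1$
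as before, and also
\[
\alpha s\ge e^{1-t}\,e^{ts-1}\ge(2-t)\,ts.
\]
Hence $1-\alpha\le(1-t)^2$. Next, since $(j+1)!\ge2^j$,
\[
\frac{A(p)}{R(p)}\le\int_0^1e^{t(1-s)}\,ds=\sum_{j\ge0}\frac{t^j}{(j+1)!}
\le\frac1{1-t/2}.
\]
With $y=1-t$, identity \eqref{eq:loss} gives
$\loss\le\frac12y^2(1-y)\le\frac2{27}$.
\end{proof}

\begin{proof}[Proof of the negative part]
Take $z=0.294$. From $2.025<e^{1-z}<2.026$ and $1.718<e-1<1.719$ we get
\[
\frac{R(z)}{\Pi^*}=ze^{1-z}<0.596<\frac{e^{1-z}-1}{e-1}=\frac{B(z)}W,\qquad
\frac{R(z)+B(z)}W=\frac{(1+z)e^{1-z}-1}{e-1}<0.944.
\]
Apply Lemma~\ref{lem:upper}.
\end{proof}

\section{Conclusion and Future Directions}

At a KS-fair price the loss is a product of two factors, and one tangent line
controls both. The product formula uses the fact that the buyer's ideal utility
equals the benchmark, which fails in general once the seller has private
information. A substitute for it might help with another question of
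\citet{BFM25}: whether one half can be beaten when both traders are regular.

\begin{thebibliography}{99}

\bibitem[Anderson and Renault(2003)]{AR03}
S.~P. Anderson and R.~Renault.
Efficiency and surplus bounds in Cournot competition.
\emph{Journal of Economic Theory}, 113(2):253--264, 2003.

\bibitem[Babaioff et~al.(2026)]{BCCF26}
M.~Babaioff, S.~Chen, Z.~Chen, and Y.~Feng.
Pareto-efficient multi-buyer mechanisms: Characterization, fairness and welfare.
arXiv:2602.11967, 2026.

\bibitem[Babaioff et~al.(2025)]{BFM25}
M.~Babaioff, Y.~Feng, and N.~Manaker Morag.
On the efficiency of fair and truthful trade mechanisms.
arXiv:2502.19050, 2025.

\bibitem[Brustle et~al.(2017)]{BCWZ17}
J.~Brustle, Y.~Cai, F.~Wu, and M.~Zhao.
Approximating gains from trade in two-sided markets via simple mechanisms.
In \emph{ACM Conference on Economics and Computation}, 2017.

\bibitem[Bulow and Roberts(1989)]{BR89}
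J.~Bulow and J.~Roberts.
The simple economics of optimal auctions.
\emph{Journal of Political Economy}, 97(5):1060--1090, 1989.

\bibitem[Ewerhart(2013)]{Ewe13}
C.~Ewerhart.
Regular type distributions in mechanism design and $\rho$-concavity.
\emph{Economic Theory}, 53(3):591--603, 2013.

\bibitem[Kalai and Smorodinsky(1975)]{KS75}
E.~Kalai and M.~Smorodinsky.
Other solutions to Nash's bargaining problem.
\emph{Econometrica}, 43(3):513--518, 1975.

\bibitem[Kang and Vasserman(2022)]{KV22}
Z.~Y. Kang and S.~Vasserman.
Robust bounds for welfare analysis.
NBER Working Paper 29656, 2022.

\bibitem[Myerson(1981)]{Mye81}
R.~B. Myerson.
Optimal auction design.
\emph{Mathematics of Operations Research}, 6(1):58--73, 1981.

\bibitem[Myerson and Satterthwaite(1983)]{MS83}
R.~B. Myerson and M.~A. Satterthwaite.
Efficient mechanisms for bilateral trading.
\emph{Journal of Economic Theory}, 29(2):265--281, 1983.

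\bibitem[Riley and Zeckhauser(1983)]{RZ83}
J.~Riley and R.~Zeckhauser.
Optimal selling strategies: When to haggle, when to hold firm.
\emph{Quarterly Journal of Economics}, 98(2):267--289, 1983.

\end{thebibliography}

\appendix

\section{Proofs of the Standard Tools}\label{app:standard}

\begin{proof}[Proof of Lemma~\ref{lem:lottery}]
For $v\ge0$ let $u(v)=\max\{0,\sup_w(v\,x(w)-\tau(w))\}$, where $w$ ranges over the
support of $F$. This function is convex with slopes in $[0,1]$, and $u(0)=0$ because
payments are nonnegative. On the support, truthfulness gives
$u(v)=v\,x(v)-\tau(v)$, and $x(v)$ is a subgradient of $u$ at $v$.

Let $\Pr[P\le v]$ be the right derivative of $u$ for $0\le v<\bar v$, let
$\Pr[P\le\bar v]=x(\bar v)$, and put the remaining mass at $\bar v+1$. Then
$u(v)=\E[(v-P)^+]$ on $[0,\bar v]$. Also $x(v)=\Pr[P\le v]$ on the support, except
at countably many points below $\bar v$, which form an $F$-null set. Outside this
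set, $\tau(v)=v\,x(v)-u(v)=\E[P\,\ind{P\le v}]$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:offer}]
Let $\M$ be truthful, with random price $P$. Realize $P$ and $c$ as nondecreasing
functions of one uniform variable that is independent of $v$. For almost every $v$,
the event $\{P\le v\}$ has probability $x(v)$ and selects the lowest seller values,
so $\E_c[c\,x(v,c)]\ge\E[c\,\ind{P\le v}]$. By budget balance,
\[
\Pi(\M)\le\E[\tau-cx]\le\E[(P-c)S(P)]\le\E\Big[\max_z\,(z-c)S(z)\Big]=\Pi(\SOM).
\]
For the other claim, apply the construction of Lemma~\ref{lem:lottery} to the
seller's interim utility, which is convex, nonincreasing and nonnegative. It gives a
random price $Q$, at most the top of the support of $G$, such that almost every type
$c$ trades with probability $\Pr[Q\ge c]$ and has utility at least $\E[(Q-c)^+]$.
That type therefore receives at least $\E[Q\,\ind{Q\ge c}]$. Couple $Q$ monotonically
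with $v$, so that $\{Q\ge c\}$ selects the highest buyer values. Then
$U(\M)\le\E[vx-\tilde\tau]\le\E[(v-Q)\ind{Q\ge c}]\le U(\BOM)$.
\end{proof}

\section{The Worst-Case Distributions}\label{app:exact}

Let the seller have value zero and let $F$ be regular. On $[0,r]$ the revenue $R$ is
nondecreasing and $B$ is strictly decreasing, so the fair price $p\in(0,r)$ is
unique. Write $\rho(F)=(R(p)+B(p))/W$. By Lemma~\ref{lem:upper} with $z=p$, no
truthful KS-fair mechanism obtains a larger fraction of $\OPT$. The best possible
guarantee for a class of regular distributions is therefore the infimum of $\rho$
over the class.

\begin{theorem}
The infimum of $\rho$ over regular distributions equals its infimum over the demands
$\ind{z\le T}/(1+z)$, $T>0$. The infimum of $\rho$ over MHR distributions equals its
infimum over the demands $e^{-z}\,\ind{z\le T}$, $T>0$.
\end{theorem}
\begin{proof}
Each family lies in its class. Given $F$ in the class, with $p$ and $\alpha$ as in
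Lemma~\ref{lem:loss}, we find a member of the family whose loss is at least as
large. We may assume $A(p)>R(p)$, since otherwise the loss is zero.

Let $h$ be the convex function $1/S$ in the regular case, and $-\ln S$ in the MHR
case. Let $\sigma_1$ be the slope of its chord from $p$ to $r$. For
$\sigma\in[0,\sigma_1]$, define $S_\sigma$ on $[0,\infty)$ by requiring that
$1/S_\sigma$ (respectively, $-\ln S_\sigma$) be the line $h(p)+\sigma(z-p)$. In the
regular case this line is positive on $[0,\infty)$, because $R(p)<R(r)$.

By convexity, $S_{\sigma_1}\ge S$ on $[0,p]$ and $S_{\sigma_1}\le S$ on $[p,r]$. The
area $A_\sigma=\int_0^pS_\sigma$ increases continuously from $A_0=R(p)$ to
$A_{\sigma_1}\ge A(p)$, so $A_{\sigma_0}=A(p)$ for some $\sigma_0\in(0,\sigma_1]$.
The curves $S_{\sigma_0}$ and $S$ then meet somewhere in $(0,p)$ as well as at $p$.
By convexity again, $S_{\sigma_0}\ge S$ to the right of $p$.

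For $(\sigma,T)\in[\sigma_0,\sigma_1]\times[r,\bar v]$, consider the demand
$\ind{z\le T}\,S_\sigma(z)/S_\sigma(0)$. It belongs to the family after a rescaling
of values, which does not change $\rho$. Under this demand, the price $p$ gives the
seller and the buyer the fractions
\[
a=\frac{R(p)}{\max_{z\le T}zS_\sigma(z)},\qquad
b=\frac{\int_p^TS_\sigma}{A_\sigma+\int_p^TS_\sigma}
\]
of their ideal utilities. Throughout the rectangle, $A_\sigma\ge A(p)$ and
$rS_\sigma(r)\ge R(r)>R(p)$. Hence $a\le\alpha$. Since $zS_\sigma(z)$ is
log-concave, it also follows that $p$ is below the new monopoly reserve.

At the corner $(\sigma_0,\bar v)$ we have $b\ge\alpha\ge a$. At the corner
$(\sigma_1,r)$, the point $r$ maximizes $zS_{\sigma_1}(z)$ on $[p,r]$, hence on
$[0,r]$ by log-concavity, and so $a=\alpha\ge b$. By continuity, $a=b$ somewhere in
the rectangle. There $p$ is the fair price, and by \eqref{eq:loss} the loss is
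\[
(1-a)\left(1-\frac{R(p)}{A_\sigma}\right)
\ge(1-\alpha)\left(1-\frac{R(p)}{A(p)}\right)=1-\rho(F).\qedhere
\]
\end{proof}

\end{document}
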